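\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\hS}{\hat{S}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\So}{S_{\mathrm{odd}}}
\newcommand{\Se}{S_{\mathrm{even}}}
\newcommand{\PL}{\textnormal{\textsc{ProjLagr}}}

\begin{document}

\title{A Short Analysis of Perturbed Lagrangians\\ for Separated Sparsity via Interleaving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Projecting a signal of length $d$ onto the separated sparsity model amounts to choosing $k$ coordinates, pairwise at least $\Delta$ apart, of maximum total weight. M\k{a}dry, Mitrovi\'c and Schmidt proved that a randomly perturbed Lagrangian relaxation solves this problem exactly and, with probability $1-1/d$, takes time $O(d(\gamma+\log d))$ on $\gamma$-bit weights. Their analysis follows the active constraints of a dual linear program. We give a short, self-contained proof that uses no linear programming. It rests on the equality case of a known interleaving argument: an iteration can fail only if two optimal supports have index sums that differ by a positive amount smaller than $d$. For the random perturbation, this bounds the failure probability by $1/d^2$. For the fixed perturbation $(1,2,\ldots,d)$, it excludes failure altogether, so the same algorithm becomes deterministic at no cost.
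\end{abstract}

\section{Introduction}

Structured sparsity models restrict where the non-zeros of a signal may lie, and not only how many there are. Such restrictions can reduce the number of measurements needed for recovery. To benefit from them, one needs a fast way to project onto the model.

This paper concerns the \emph{separated sparsity} model of Hegde, Duarte and Cevher~\cite{HDC09}, in which the non-zeros keep a minimum distance from one another, as the spikes of a neuron do. M\k{a}dry, Mitrovi\'c and Schmidt~\cite{MMS} gave an exact projection algorithm for it, called LASSP, that runs in nearly-linear time. LASSP perturbs the weights, replaces the cardinality constraint by a price per coordinate, and searches for the right price. The algorithm has only a few lines, but its analysis is long. It uses total unimodularity, strong duality, a greedy solver for the dual program, and a study of how the active constraints of that program evolve with the price.

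We replace all of these by one elementary lemma. Merge an optimal support of size $k-1$ with one of size $k+1$, and deal the indices alternately into two sets. Bruhn and Schaudt~\cite{BS17} used this operation to show that the optimal value is concave in $k$. We observe that LASSP succeeds precisely when the concavity is \emph{strict} at $k$, and that the same two sets explain why perturbing makes it strict. If equality holds, both sets are optimal, yet one lies slightly to the right of the other. Random noise makes such a tie unlikely, and a small linear tilt makes it impossible.

\section{Separated sparsity and its projection problem}

We write $[d]=\{1,\ldots,d\}$. For $v\in\R^d$ and $S\subseteq[d]$, let $v(S)=\sum_{i\in S}v_i$. The \emph{index sum} of $S$ is $\sigma(S)=\sum_{i\in S}i$.

\paragraph{Separated sparsity.}
Fix an integer $\Delta\ge1$. A support $S\subseteq[d]$ is \emph{separated} if any two distinct elements of $S$ differ by at least $\Delta$. Let $\M_\Delta$ be the family of separated supports, and let $\M_{j,\Delta}$ consist of those of size $j$. The latter is non-empty exactly when $0\le j\le K$, where $K=\lceil d/\Delta\rceil$. To exclude trivial and infeasible instances, we assume $d\ge2$ and $1\le k\le K$.

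\begin{problem}\label{prob:proj}
Given $x\in\R^d$, find a vector closest to $x$ in the $\ell_2$-norm among those that vanish outside some $S\in\M_{k,\Delta}$.
\end{problem}

\paragraph{Sparse recovery.}
The model-based recovery algorithms of~\cite{BCDH10} solve Problem~\ref{prob:proj} in each of their iterations. They treat the solver as a black box, so the application to sparse recovery in~\cite{MMS} is unaffected by our change of proof.

\section{The algorithm and the results}

Put $c_i=x_i^2$. The best vector vanishing outside $S$ is the restriction of $x$ to $S$, with squared error $\|x\|^2-c(S)$. Problem~\ref{prob:proj} therefore asks for a support
\begin{equation}\label{eq:goal}
  \hS\in\operatorname*{arg\,max}_{S\in\M_{k,\Delta}} c(S).
\end{equation}
For weights $w\in\Z^d$ and a price $\lambda\in\R$, the Lagrangian relaxation is
\begin{equation}\label{eq:relax}
  g_w(\lambda)=\max_{S\in\M_\Delta}\ \bigl(w(S)+\lambda(k-|S|)\bigr).
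\end{equation}
We denote by $\PL(\lambda,w)$ the family of supports that attain this maximum.

\subsection{Algorithm}

Algorithm~\ref{alg:main} is the algorithm of~\cite{MMS}, with its original parameters.

\begin{algorithm}[ht]
\caption{LASSP~\cite{MMS}, on input $c$, $k$, $\Delta$}\label{alg:main}
\begin{algorithmic}[1]
\REPEAT
  \STATE\label{line:X} draw $X_1,\ldots,X_d$ independently and uniformly from $\{0,\ldots,d^3-1\}$
  \STATE\label{line:w} $w\gets d^4c+X$
  \STATE\label{line:lambda} $\hl\gets$ the largest minimizer of $g_w$ over $\Z$
  \STATE\label{line:S} $\hS\gets$ any member of $\PL\bigl(\hl-\frac1{d+1},\,w\bigr)$
\UNTIL{$|\hS|=k$}
\RETURN $\hS$
\end{algorithmic}
\end{algorithm}

\paragraph{Remark.}
As in~\cite{MMS}, the weights have finite precision and are scaled to be integers, so that $0\le c_i<2^\gamma$. We charge unit time for drawing one $X_i$ and for an arithmetic operation on integers of $O(\gamma+\log d)$ bits. The same accounting underlies the bounds in~\cite{MMS}.

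\subsection{Main results}

Our first statement is the main theorem of~\cite{MMS}, with the probability $1-1/d$ improved to $1-1/d^2$.

\begin{theorem}\label{thm:random}
LASSP has an implementation with the following properties on every input. It halts with probability one, and its output always satisfies~\eqref{eq:goal} and hence solves Problem~\ref{prob:proj}. With probability at least $1-1/d^2$, it takes time $O(d(\gamma+\log d))$.
\end{theorem}

The same proof shows that the random choice is unnecessary.

\begin{theorem}\label{thm:det}
If line~\ref{line:X} sets $X_i=i$ for all $i$, then LASSP halts after one iteration on every input. It then solves Problem~\ref{prob:proj} deterministically in time $O(d(\gamma+\log d))$.
\end{theorem}

This implies Theorem~2 of~\cite{MMS}, where a separate divide-and-conquer algorithm achieves the deterministic bound $O(d(\gamma+\log k)\log d\log\Delta)$.

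\subsection{Additional related work}

The closest earlier work, apart from~\cite{MMS}, is that of Bruhn and Schaudt~\cite{BS17}. They prove concavity by interleaving and use it in a linear-time approximation scheme. The first assertion of our Lemma~\ref{lem:interleave} and its proof are theirs. In commutative algebra the same operation is known as \emph{sorting}~\cite{Stu96}, and it is applied to separated sets in~\cite{EHQ18}. We borrow three more ingredients and prove each in full. The scaling argument in Lemma~\ref{lem:correct} and the standard recurrence~\eqref{eq:dp} appear in~\cite{MMS}. The probability estimate in Section~\ref{sec:random} is the usual proof of the isolation lemma of Mulmuley, Vazirani and Vazirani~\cite{MVV87}. Our contribution is the equality case of Lemma~\ref{lem:interleave} and its use to analyze and derandomize LASSP.

Binary search for the price of a concave objective is a classical method. It was developed for $k$-link paths in Monge graphs~\cite{BLP92,AST94}, and programming contestants know it as the ``Aliens trick''. As~\cite{MMS} reports, Backurs and Tzamos noticed that separated sparsity reduces to the Monge problem. Axiotis and Tzamos~\cite{AT19} later derived a nearly-linear bound from a characterization of concavity in node-weighted transitive acyclic graphs. Thus the existence of a deterministic nearly-linear algorithm was already known.

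Concavity alone does not give Theorem~\ref{thm:random}, because solutions of several sizes may tie at the optimal price. The Monge approach deals with this in an extra phase: it computes optimal paths with the fewest and the most links and splices them together (see~\cite{Wan24} for a careful account). Manurangsi and Sornat~\cite{MS26}, who use an alternating partition to prove concavity for a voting problem, likewise combine two solutions that bracket the target size. Our argument needs no graph reduction, tie-breaking rule or repair phase. Under the perturbation of Theorem~\ref{thm:det}, \emph{every} support that line~\ref{line:S} may choose has size $k$.

\section{Correctness and the roadmap}

We first check that the perturbation is too small to spoil the answer.

\begin{lemma}\label{lem:correct}
For any $X\in\{0,\ldots,d^3-1\}^d$, if line~\ref{line:S} produces a support $\hS$ of size $k$, then $\hS$ satisfies~\eqref{eq:goal}.
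\end{lemma}

\begin{proof}
Let $T\in\M_{k,\Delta}$. The price term in~\eqref{eq:relax} vanishes for both $\hS$ and $T$, so $w(T)\le w(\hS)$. Hence
\[
  d^4\bigl(c(T)-c(\hS)\bigr)\le X(\hS)-X(T)<d^4 .
\]
Since $c$ is integral, $c(T)\le c(\hS)$.
\end{proof}

\subsection{Roadmap}

It remains to bound the cost of an iteration and the chance that it \emph{fails}, meaning that $|\hS|\ne k$. We do so in Sections~\ref{sec:one} and~\ref{sec:two}, respectively.

\begin{lemma}\label{lem:time}
For any $X\in\{0,\ldots,d^3-1\}^d$, lines~\ref{line:w}--\ref{line:S} can be carried out in time $O(d(\gamma+\log d))$.
\end{lemma}

\begin{lemma}\label{lem:prob}
An iteration of LASSP fails with probability at most $1/d^2$.
\end{lemma}

Each iteration uses fresh randomness, so Lemmas~\ref{lem:correct}--\ref{lem:prob} imply Theorem~\ref{thm:random}.

\section{Part I -- Interleaving and the optimal price}\label{sec:one}

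Fix the integer weights $w$ of one iteration. Define the optimal values and the \emph{marginal gains} by
\[
  f(j)=\max_{S\in\M_{j,\Delta}}w(S)\quad(0\le j\le K),
  \qquad
  m_j=f(j)-f(j-1)\quad(1\le j\le K),
\]
and put $m_{K+1}=-\infty$. A support $S\in\M_{j,\Delta}$ is \emph{$j$-optimal} if $w(S)=f(j)$.

\subsection{Interleaving two supports}

\begin{lemma}\label{lem:interleave}
For every $j\in[K]$ we have $m_{j+1}\le m_j$. If equality holds, then there are $j$-optimal supports $\So$ and $\Se$ with
\begin{equation}\label{eq:gap}
  0<\sigma(\Se)-\sigma(\So)<d .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $j<K$. Let $A$ be $(j-1)$-optimal and let $B$ be $(j+1)$-optimal. List their elements together as $z_1\le\cdots\le z_{2j}$, writing common elements twice. Among any three consecutive entries, two come from the same support, so $z_{r+2}-z_r\ge\Delta$. Therefore
\[
  \So=\{z_1,z_3,\ldots,z_{2j-1}\}
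  \qquad\text{and}\qquad
  \Se=\{z_2,z_4,\ldots,z_{2j}\}
\]
belong to $\M_{j,\Delta}$, and
\[
  f(j-1)+f(j+1)=w(\So)+w(\Se)\le 2f(j).
\]
This says that $m_{j+1}\le m_j$, with equality only if both $\So$ and $\Se$ are $j$-optimal. Moreover,
\[
  0\le\sigma(\Se)-\sigma(\So)=\sum_{r=1}^{j}(z_{2r}-z_{2r-1})\le z_{2j}-z_1<d .
\]
If the sum were zero, every listed index would occur twice. That would give $A=B$, although $|A|\ne|B|$.
\end{proof}

\subsection{What one iteration computes}

The gains determine both the price in line~\ref{line:lambda} and the size of the support in line~\ref{line:S}.

\begin{lemma}\label{lem:price}
For every integer $t$, all supports in $\PL\bigl(t-\frac1{d+1},w\bigr)$ have size
\[
  N(t)=\bigl|\{j\in[K]: m_j\ge t\}\bigr| .
\]
Furthermore, $\hl=m_k$.
\end{lemma}

\begin{proof}
Among supports of size $j$, the best objective value in~\eqref{eq:relax} is
\[
  f(j)+\lambda(k-j)=\lambda k+\sum_{r=1}^{j}(m_r-\lambda).
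\]
The terms $m_r-\lambda$ are non-increasing by Lemma~\ref{lem:interleave}. For $\lambda=t-\frac1{d+1}$, the first $N(t)$ terms are positive and the others are negative, because the gains are integers. So the maximum is attained only at $j=N(t)$.

Taking $j=k$ shows that $g_w(\lambda)\ge f(k)$ for all $\lambda$. Equality holds at $\lambda=m_k$, where the first $k$ terms are non-negative and the others are non-positive. For $\lambda>m_k$, taking $j=k-1$ gives $g_w(\lambda)\ge f(k-1)+\lambda>f(k)$. Hence the integer $m_k$ is the largest minimizer of $g_w$.
\end{proof}

\subsection{Implementing an iteration}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Let $\lambda=t-\frac1{d+1}$ with $t\in\Z$, and let $s_i$ be the maximum of $w(S)-\lambda|S|$ over separated $S\subseteq[i]$. Distinguishing whether $i\in S$ gives
\begin{equation}\label{eq:dp}
  s_i=\max\{s_{i-1},\ s_{i-\Delta}+w_i-\lambda\},\qquad\text{where } s_i=0\text{ for }i\le0 .
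\end{equation}
By filling in this table and tracing back from $s_d$, we find a member of $\PL(\lambda,w)$, and thus $N(t)$, in $O(d)$ operations. This implements line~\ref{line:S}.

Since the gains are non-increasing, $N(t)\ge k$ if and only if $t\le m_k$. Both $f(k-1)$ and $f(k)$ lie between $0$ and $W=d^5 2^\gamma$, so $|m_k|\le W$. Binary search over the integers in $[-W,W]$ therefore finds $\hl=m_k$ with $O(\gamma+\log d)$ evaluations of $N$. After multiplication by $d+1$, all numbers involved are integers of $O(\gamma+\log d)$ bits.
\end{proof}

\section{Part II -- Ruling out ties}\label{sec:two}

By Lemma~\ref{lem:price}, $|\hS|=N(m_k)$. As the gains are non-increasing, this equals $k$ unless $m_{k+1}=m_k$. So by Lemma~\ref{lem:interleave}, \emph{an iteration can fail only if there are $k$-optimal supports $\So$ and $\Se$ satisfying~\eqref{eq:gap}.} Both theorems follow from this observation.

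\subsection{The random perturbation}\label{sec:random}

\begin{proof}[Proof of Lemma~\ref{lem:prob}]
Call an index \emph{ambiguous} if it lies in some but not all $k$-optimal supports. If the iteration fails, then $\So\ne\Se$, so some index is ambiguous.

Fix an index $i$ and all coordinates of $X$ except $X_i$. We may assume that $\M_{k,\Delta}$ has members both with and without $i$, since otherwise $i$ is never ambiguous. The largest weights of members of these two kinds are $\alpha+X_i$ and $\beta$, respectively, where $\alpha$ and $\beta$ do not depend on $X_i$. Thus $i$ is ambiguous only if $X_i=\beta-\alpha$, which has probability at most $1/d^3$. A union bound over the $d$ indices gives $1/d^2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:random}.

\subsection{The linear perturbation}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
With $X_i=i$ we have $w(S)\equiv\sigma(S)\pmod{d^4}$ for every $S$. Two supports satisfying~\eqref{eq:gap} therefore have different weights and cannot both be $k$-optimal. Hence the first iteration succeeds. Since $d\le d^3-1$, Lemmas~\ref{lem:correct} and~\ref{lem:time} give correctness and the running time.
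\end{proof}

\paragraph{Example.}
The instance $c=(4,7,5,0,0,5,8,5)$ with $\Delta=2$ and $k=3$ is used in~\cite{MMS} to motivate the perturbation. Its unperturbed gains are $8,7,2,2$, so $m_3=m_4$. Interleaving $A=\{2,7\}$ and $B=\{1,3,6,8\}$ gives $\So=\{1,3,7\}$ and $\Se=\{2,6,8\}$. Both have weight $17$, and their index sums are $11$ and $16$. With $X_i=i$, the last two gains become $2d^4+7$ and $2d^4+2$, and LASSP returns $\Se$.

\section{Conclusions}

An iteration of LASSP succeeds exactly when the optimal value is strictly concave at $k$. One interleaving step proves concavity and identifies the tie that can prevent it from being strict. This gives the theorem of M\k{a}dry, Mitrovi\'c and Schmidt with a smaller failure probability. It also shows that adding $i$ to the $i$-th scaled weight is all the perturbation their algorithm needs.

\end{document}
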